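\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\sg}{\sigma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\G}{\mathsf{G}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\RE}{\operatorname{Re}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]

\title{Painlev\'e III($D_8$) $\tau$ function from Hankel determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the Gamayun--Iorgov--Lisovyy formula, which expands the
Painlev\'e III($D_8$) $\tau$ function in irregular Virasoro conformal blocks with $c=1$.
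One application of the residue theorem shows that the coordinates of the Whittaker vector
are Vandermonde determinants with gamma function weights. Hence the series is a limit of
Hankel determinants, and its Toda-like equations are the Desnanot--Jacobi identity.
The proof also gives convergence, the B\"acklund transformation and the Okamoto-like equations.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the Painlev\'e III($D_8$) equation, also known as Painlev\'e III$_3$.
Gamayun, Iorgov and Lisovyy \cite{GIL12,GIL13} conjectured that its generic $\tau$ function is
\begin{equation}\label{eq:GIL}
\tau(\sg,s|z)=\sum_{n\in\Z}C(\sg+n)\,s^n\,\cF((\sg+n)^2|z),\qquad
C(\sg)=\frac{1}{\G(1-2\sg)\G(1+2\sg)}.
\end{equation}
Here $\cF(\Delta|z)$ is the irregular conformal block with $c=1$, $\G$ is the Barnes function,
and $\sg,s$ label the solutions. This is Theorem 3.1 in the paper \cite{BS16} of Bershtein and
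Shchechkin.

Several proofs are known. The proof in \cite{ILT} uses the monodromy of conformal blocks with
degenerate fields. The proof in \cite{BS14}, shortened in \cite{BS16}, decomposes modules of a
superalgebra under two commuting Virasoro algebras, and requires a separate computation of the
coefficients in the resulting decomposition of the Whittaker vector. The proof in \cite{GL}
passes through a Riemann--Hilbert problem and a Fredholm determinant, and the one in \cite{BS18}
through the Nakajima--Yoshioka blowup relations. These two produce Nekrasov functions, so the AGT
relation is needed to return to the Virasoro algebra. A proof from the coset construction is
given in \cite{BFT}.

The proof below uses none of these tools. Consider the hypergeometric series
\begin{equation}\label{eq:f}
f(z)=\frac{\pi}{\sin 2\pi\sg}\sum_{j=0}^{\infty}\left(
\frac{s^{-1/2}z^{j-\sg}}{j!^2\,\Gamma(1+j-2\sg)^2}
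-\frac{s^{1/2}z^{j+\sg}}{j!^2\,\Gamma(1+j+2\sg)^2}\right)
\end{equation}
and the normalized Hankel determinants
\begin{equation}\label{eq:T}
T_N=(-1)^{\binom N2}C(\sg)\,z^{\sg^2-N(N-2)/4}H_N,\qquad
H_N=\det\Bigl(\bigl(z\tfrac{d}{dz}\bigr)^{i+j}f\Bigr)_{i,j=0}^{N-1}.
\end{equation}
We show that $T_N$ tends to the series \eqref{eq:GIL} along even $N$, and to its B\"acklund
transform along odd $N$. Hankel determinants satisfy the Toda equation for any $f$. In the limit
the Toda chain has period two, and this is Painlev\'e III($D_8$). Apart from classical facts on
determinants, Schur functions and the free boson, the only outside input is the irreducibility of
generic Verma modules, which is already used to define $\cF$.

The closest earlier idea is due to Mironov and Morozov \cite{MM}. They observed that, under
integrality conditions on the parameters, the Fourier transform of the four-point block is a
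Hankel determinant of Dotsenko--Fateev integrals, and so is a Toda $\tau$ function. For
\eqref{eq:GIL} they check the Painlev\'e equation in low orders. Our determinant is a different
one: it is built from a discrete measure, and its Toda time is $\log z$ itself. The form of the
Nekrasov summand as a squared Vandermonde determinant with weights is known \cite{NO,KS}, and so
is the role of pairs of Schur functions and of two-component fermions at $c=1$
\cite{BB,AFLT,GM}. Proposition \ref{prop:Whit} is a form of the AGT relation for pure gauge
theory, conjectured in \cite{Gaiotto} and proved in much greater generality in \cite{SV}.
Whittaker conditions are reduced to identities for rational functions in \cite{SV} and
\cite{Yanagida} as well. The convergence estimate follows \cite[Prop.~1]{ILTy}. We prove
everything that we need from this list. What appears to be new is the representation
\eqref{eq:T} and the resulting proof of \eqref{eq:GIL}.

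The paper is arranged as follows. Section \ref{sec:P} derives the Painlev\'e equation from the
Toda-like equations. In Section \ref{sec:Vir} we state the theorem and compute the Whittaker
vector; the key step is Lemma \ref{lem:res}. In Section \ref{sec:H} we expand the determinants
\eqref{eq:T} and finish the proof.

Throughout, $z$ lies on the universal cover of $\CC\setminus\{0\}$, a prime denotes
$z\frac{d}{dz}$ and a dot denotes $\frac{d}{dz}$. All scalar products are complex bilinear.

\section{Painlev\'e III($D_8$) equation}\label{sec:P}

\subsection{Hamiltonian and $\tau$ function}

The equation $\ddot w=\dot w^2/w-\dot w/z+2w^2/z^2-2/z$ can be written as
\begin{equation}\label{eq:P}
(\log w)''=2w-2z/w .
\end{equation}
The Hamiltonian $\zeta$ and the $\tau$ function of a solution $w$ are defined by
\begin{equation}\label{eq:ham}
\zeta=\frac14\Bigl(\frac{w'}{w}\Bigr)^2-w-\frac zw,\qquad \frac{\tau'}{\tau}=\zeta ,
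\end{equation}
so $\tau$ is fixed up to a constant factor. Equation \eqref{eq:P} gives $\zeta'=-z/w$.
Substituting $w=-1/\dot\zeta$ in \eqref{eq:ham} we get the $\zeta$ form
\begin{equation}\label{eq:zeta}
(z\ddot\zeta)^2=4\dot\zeta^2(\zeta-z\dot\zeta)-4\dot\zeta .
\end{equation}
Here $\ddot\zeta\not\equiv0$, because \eqref{eq:P} has no constant solutions. The B\"acklund
transformation is the symmetry $w\mapsto z/w$ of \eqref{eq:P}.

\begin{prop}\label{prop:uniq}
Let $0<\RE\sg<\frac12$ and $\gamma\neq0$. At most one solution of \eqref{eq:P} satisfies
$w=\gamma z^{2\sg}(1+o(1))$ as $z\to0$ along a given ray.
\end{prop}

\begin{proof}
Let $w,\hat w$ be two such solutions. Put $t=\log|z|$ and $v=\log(\hat w/w)$, so that $v\to0$ as
$t\to-\infty$. We have $v''=2w(e^v-1)-2(z/w)(e^{-v}-1)$. Thus $|v''|\le Me^{\epsilon t}|v|$ for
large negative $t$, with some $M,\epsilon>0$. So $v'$ has a limit at $-\infty$, which is zero
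since $v\to0$. Integrating twice gives
$\sup_{t\le t_0}|v|\le M\epsilon^{-2}e^{\epsilon t_0}\sup_{t\le t_0}|v|$.
Hence $v=0$ for large negative $t$.
\end{proof}

\subsection{Toda-like and Okamoto-like equations}

Define the Hirota derivatives by
$g(e^\alpha z)h(e^{-\alpha}z)=\sum_k D^k(g,h)\,\alpha^k/k!$. In the terminology of \cite{BS16},
the Toda-like equations are
\begin{equation}\label{eq:Toda}
\tau\tau''-(\tau')^2=-z^{1/2}\tau_1^2,\qquad \tau_1\tau_1''-(\tau_1')^2=-z^{1/2}\tau^2,
\end{equation}
and the Okamoto-like equations are
\begin{equation}\label{eq:Okamoto}
D^{k+2}(\tau,\tau_1)=\frac12\Bigl(z\frac{d}{dz}-\frac18\Bigr)D^k(\tau,\tau_1),\qquad k=0,1.
\end{equation}
The next statement is essentially contained in \cite[Sec.~2.2]{BS16}. We give a direct proof.

\begin{prop}\label{prop:Toda}
Let $\tau,\tau_1\not\equiv0$ be holomorphic solutions of \eqref{eq:Toda}. Then
$w=z^{1/2}\tau^2/\tau_1^2$ solves \eqref{eq:P}, and its Hamiltonian $\zeta$ differs from
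$\tau'/\tau$ by a constant. If this constant is zero, then $\tau_1$ is the $\tau$ function of
$z/w$, and \eqref{eq:Okamoto} holds.
\end{prop}

\begin{proof}
Equations \eqref{eq:Toda} say that $(\log\tau)''=-z/w$ and $(\log\tau_1)''=-w$.
Put $u=(\log\tau/\tau_1)'$ and $y=(\log\tau\tau_1)'$. Then
\[
w'/w=\tfrac12+2u,\qquad u'=w-z/w,\qquad y'=-w-z/w .
\]
The first two relations give \eqref{eq:P}. Therefore $\zeta'=-z/w=(\tau'/\tau)'$.

Suppose that $\zeta=\tau'/\tau$. The Hamiltonians of $w$ and $z/w$ are $\zeta=(u+\frac14)^2+y'$
and $\zeta_1=(u-\frac14)^2+y'$. So $\zeta_1=\zeta-u=\tau_1'/\tau_1$. Adding the two Hamiltonians
and differentiating $u'$, we get
\[
y'+u^2=\tfrac12\bigl(y-\tfrac18\bigr),\qquad u''=\tfrac12u'-2uy'.
\]
For $k=1,2,3$ the ratio $D^k(\tau,\tau_1)/(\tau\tau_1)$ equals $u$, $y'+u^2$ and $u''+3uy'+u^3$
respectively. So the first relation is \eqref{eq:Okamoto} for $k=0$. The two together give
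$u''+3uy'+u^3=\frac12(u'+uy-\frac18u)$, which is \eqref{eq:Okamoto} for $k=1$.
\end{proof}

\section{Conformal blocks and Vandermonde determinants}\label{sec:Vir}

\subsection{Conformal blocks and the main theorem}

We use the Virasoro algebra with $c=1$,
\[
[L_k,L_m]=(k-m)L_{k+m}+\frac{k^3-k}{12}\delta_{k+m,0}.
\]
The Verma module of highest weight $\nu^2$ carries the Shapovalov form, for which $L_k$ is adjoint
to $L_{-k}$ and the highest weight vector $|0\ra$ has norm $1$. If $2\nu\notin\Z$, then by the Kac
determinant formula the form is nondegenerate and the module is irreducible
\cite[Lecture 8]{KR}. In particular, a vector of positive level is determined by its images under
the $L_k$ with $k>0$. The components $|d\ra$ of the Whittaker vector have level $d$ and are defined
recursively by
\begin{equation}\label{eq:Whit}
L_k|d\ra=\delta_{k,1}|d-1\ra,\qquad k,d\ge1 .
\end{equation}
The irregular conformal block is
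\[
\cF(\nu^2|z)=z^{\nu^2}\sum_{d\ge0}B_d(\nu)z^d,\qquad B_d(\nu)=\la d|d\ra .
\]

\begin{thm}\label{thm:main}
Let $\sg\in\CC\setminus\frac12\Z$ and $s\ne0$, and fix $s^{1/2}$. Let $\tau$ be the series
\eqref{eq:GIL}, and let $\tau_1=s^{1/2}\tau(\sg+\frac12,s|z)$ be the same series summed over
$n\in\Z+\frac12$.
\begin{enumerate}
\item[(i)] Both series converge absolutely and locally uniformly. Their sums are not identically
zero and satisfy \eqref{eq:Toda}.
\item[(ii)] The function $w=z^{1/2}\tau^2/\tau_1^2$ solves Painlev\'e III($D_8$), and $\tau$ is its
$\tau$ function. In particular $\tau'/\tau$ solves \eqref{eq:zeta}. The function $\tau_1$ is the
$\tau$ function of $z/w$, and \eqref{eq:Okamoto} holds.
\item[(iii)] If $0<\RE\sg<\frac12$, then $w$ is the unique solution of \eqref{eq:P} with
\begin{equation}\label{eq:as}
w=s\,\frac{\Gamma(1-2\sg)^2}{\Gamma(2\sg)^2}\,z^{2\sg}(1+o(1)),\qquad z\to0 .
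\end{equation}
\end{enumerate}
\end{thm}

\begin{Remark}
In the notation of \cite{BS16} the coefficient in \eqref{eq:as} is $4\sg^2\tilde s$. So (iii) says
that every member of the two-parameter family of generic solutions \cite[Prop.~2.1]{BS16} has
$\tau$ function \eqref{eq:GIL}. The symmetries
$\tau(\sg,s|z)=s\,\tau(\sg+1,s|z)=\tau(-\sg,s^{-1}|z)$ move any $\sg$ with
$\RE\sg\notin\frac12\Z$ to the strip in (iii).
\end{Remark}

\subsection{Fock module and Schur functions}

Let $\F_\alpha=\CC[p_1,p_2,\dots]$, $\deg p_k=k$, be the Fock module of the Heisenberg algebra:
$a_{-k}=p_k$ and $a_k=k\,\partial/\partial p_k$ for $k>0$, and $a_0=\alpha$. It has a scalar
product with $\la1|1\ra=1$ for which $a_k$ is adjoint to $a_{-k}$. The operators
$L_k=\frac12\sum_j{:}a_ja_{k-j}{:}$ represent the Virasoro algebra with $c=1$, the vector $1$ has
highest weight $\alpha^2/2$, and $L_k$ is adjoint to $L_{-k}$ \cite[Lecture 2]{KR}.

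For $2\nu\notin\Z$ the module $\F_{\sqrt2\nu}$ is the Verma module of weight $\nu^2$ with its
Shapovalov form. Indeed, the Verma module is irreducible, so it embeds in $\F_{\sqrt2\nu}$, and
the graded dimensions agree.

We recall the Schur basis \cite[Ch.~I]{Mac}. In degrees at most $r$, the substitution
$p_k=\xi_1^k+\dots+\xi_r^k$ identifies $\F_\alpha$ with symmetric polynomials in $r$ variables.
For $l\in\Z_{\ge0}^r$ put
\[
S_l=\det(\xi_i^{l_j})/V,\qquad V=\prod_{i<j}(\xi_i-\xi_j).
\]
This is antisymmetric in $l$. A strictly decreasing $l$ has the form $l_i=\lambda_i+r-i$ for a
partition $\lambda$, and then $S_l$ is the Schur function of $\lambda$. The Schur functions form an
orthonormal basis. Let $e_i$ denote the $i$-th coordinate vector. The following formulas are
standard.

\begin{lemma}\label{lem:Schur}
If $k\ge1$ and $\deg S_l+k\le r$, then
\[
a_{-k}S_l=\sum_iS_{l+ke_i},\qquad
L_{-k}S_l=\sum_i\Bigl(l_i+\alpha-r+\frac{k+1}2\Bigr)S_{l+ke_i}.
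\]
\end{lemma}

\begin{proof}
Let $E=\sum_i\xi_i^{k+1}\partial/\partial\xi_i$ and $Q=\frac12\sum_{j=1}^{k-1}p_jp_{k-j}$. Since
$Ep_j=jp_{j+k}$, we have $L_{-k}=\alpha p_k+Q+E$. Also
\[
\frac{EV}{V}=\sum_{i<j}\frac{\xi_i^{k+1}-\xi_j^{k+1}}{\xi_i-\xi_j}
=Q+\Bigl(r-\frac{k+1}2\Bigr)p_k .
\]
Hence $V\,L_{-k}S_l=\bigl(E+(\alpha-r+\frac{k+1}2)p_k\bigr)\det(\xi_i^{l_j})$. Applied to this
determinant, $p_k$ gives the sum over $j$ of the determinants with $l_j$ replaced by $l_j+k$, and
$E$ gives the same sum with coefficients $l_j$.
\end{proof}

\subsection{Whittaker vector}

Fix $\sg\notin\frac12\Z$ and integers $N_1,N_2\ge0$. Put
\[
N=N_1+N_2,\qquad \nu=\sg+\tfrac12(N_1-N_2).
\]
A \emph{configuration} is a point
\[
x=(\sg+l_1,\dots,\sg+l_{N_1},\,-\sg+m_1,\dots,-\sg+m_{N_2})\in\CC^N ,
\]
where $l_i=\lambda_i+N_1-i$ and $m_j=\mu_j+N_2-j$ for partitions $\lambda,\mu$ with at most $N_1$
and $N_2$ parts. Its level is $d(x)=|\lambda|+|\mu|$. The configuration of level $0$ is denoted by
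$x^0$. For any $x\in\CC^N$ define
\begin{equation}\label{eq:A}
A(x)=\prod_{i<j}(x_i-x_j)\prod_i\rho(x_i),\qquad
\rho(y)=\frac1{\Gamma(1+y+\sg)\Gamma(1+y-\sg)} .
\end{equation}
The function $A$ is antisymmetric, and it is nonzero on configurations.

\begin{lemma}\label{lem:res}
If $k\ge1$ and $x$ is a configuration with $d(x)+k\le\min(N_1,N_2)$, then
\[
\sum_{i=1}^NA(x+ke_i)=0,\qquad \sum_{i=1}^Nx_i\,A(x+ke_i)=\delta_{k,1}A(x).
\]
\end{lemma}

\begin{proof}
Consider the rational function
\[
R(y)=\frac{\rho(y+k)}{\rho(y)}\prod_{i=1}^N\frac{y+k-x_i}{y-x_i},\qquad\text{where}\quad
\frac{\rho(y+k)}{\rho(y)}=\prod_{j=1}^k\frac1{(y+j)^2-\sg^2}.
\]
The last $k$ entries of both $\lambda$ and $\mu$ are zero, so all the points
$\pm\sg,\dots,\pm\sg+k-1$ occur among the $x_i$. Therefore the numerator cancels the poles at
$y=\pm\sg-j$. The remaining poles are at $y=x_i$, with residues $kA(x+ke_i)/A(x)$. Since
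$R(y)\sim y^{-2k}$ at infinity, the residues of $R$ sum to $0$, and those of $yR$ sum to
$\delta_{k,1}$.
\end{proof}

\begin{prop}\label{prop:Whit}
For $d\le\min(N_1,N_2)$ we have
\[
\sum_{d(x)=d}\frac{A(x)^2}{A(x^0)^2}=B_d(\nu).
\]
\end{prop}

\begin{proof}
We work in $\F_\nu\otimes\F_{-\nu}$, in degrees up to $\min(N_1,N_2)$. Put
$|x\ra=S_l\otimes S_m$, also when $l$ and $m$ are not ordered, and
\[
J_k=a_k\otimes1+1\otimes a_k,\qquad \mathcal L_k=L_k\otimes1+1\otimes L_k .
\]
Since $l_i+\nu-N_1=\sg+l_i-N/2$ and $m_j-\nu-N_2=-\sg+m_j-N/2$, Lemma \ref{lem:Schur} gives
\begin{equation}\label{eq:act}
J_{-k}|x\ra=\sum_i|x+ke_i\ra,\qquad
\mathcal L_{-k}|x\ra=\sum_i\Bigl(x_i+\frac{k+1-N}2\Bigr)|x+ke_i\ra .
\end{equation}
Define
\[
W_d=\sum_{d(x)=d}\frac{A(x)}{A(x^0)}\,|x\ra .
\]
Let $x$ be a configuration of level $d-k$. Both $A(x)$ and $|x\ra$ are antisymmetric in $l$ and in
$m$, so $\la W_d|x+ke_i\ra=A(x+ke_i)/A(x^0)$ even if $x+ke_i$ is not a configuration. Pairing
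\eqref{eq:act} with $W_d$ and using Lemma \ref{lem:res}, we get
\begin{equation}\label{eq:W}
J_kW_d=0,\qquad \mathcal L_kW_d=\delta_{k,1}W_{d-1}
\end{equation}
for $1\le k\le d$. For $k>d\ge1$ these relations hold for degree reasons.

Now pass to the two commuting Heisenberg algebras $(a_k\otimes1\mp1\otimes a_k)/\sqrt2$. This
orthogonal change of generators identifies $\F_\nu\otimes\F_{-\nu}$ with
$\F_{\sqrt2\nu}\otimes\F_0$, and preserves the scalar product and the operators $\mathcal L_k$. The
first relation in \eqref{eq:W} says that $W_d\in\F_{\sqrt2\nu}\otimes1$. This subspace is the Verma
module of weight $\nu^2$, and on it $\mathcal L_k$ acts as $L_k$ for $k>0$. So the second relation
is \eqref{eq:Whit}. As $W_0=|0\ra$, we get $W_d=|d\ra$ by induction. It remains to compute
$\la W_d|W_d\ra$ in the orthonormal basis $|x\ra$.
\end{proof}

\section{Bilinear relations from Hankel determinants}\label{sec:H}

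\subsection{Structure constants and an estimate}

Put $\kappa=\sin(2\pi\sg)/\pi$ and $\delta=\operatorname{dist}(2\sg,\Z)>0$. The relation
$\G(1+y)=\Gamma(y)\G(y)$ and the reflection formula give
\begin{equation}\label{eq:C}
\frac{C(\nu\pm\frac12)}{C(\nu)}=\frac{\Gamma(\mp2\nu)}{\Gamma(1\pm2\nu)}
=\mp\frac{\pi}{\sin2\pi\nu}\cdot\frac1{\Gamma(1\pm2\nu)^2}.
\end{equation}

\begin{lemma}\label{lem:A}
For all $N_1,N_2,d\ge0$,
\begin{gather}
A(x^0)^2=(-1)^{\binom N2+N_1}\kappa^N\,\frac{C(\nu)}{C(\sg)},\label{eq:vac}\\
\sum_{d(x)=d}\Bigl|\frac{A(x)}{A(x^0)}\Bigr|^2\le\frac{(2/\delta^2)^d}{d!}.\label{eq:est}
\end{gather}
\end{lemma}

\begin{proof}
Let $\dim\lambda$ be the number of standard tableaux of shape $\lambda$. We use the classical
formulas $\prod_{i<j}(l_i-l_j)/\prod_il_i!=\dim\lambda/|\lambda|!$ and
$\sum_{|\lambda|=a}(\dim\lambda)^2=a!$, see \cite[Ch.~I]{Mac}. By the first one,
\[
A(x)=\frac{\dim\lambda}{|\lambda|!}\,\frac{\dim\mu}{|\mu|!}\;g_x(2\sg),\qquad
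g_x(u)=\frac{\prod_{i,j}(u+l_i-m_j)}{\prod_i\Gamma(1+l_i+u)\prod_j\Gamma(1+m_j-u)} .
\]

Formula \eqref{eq:vac} is trivial for $N=0$. Raising $N_1$ by one multiplies
$A(x^0)=g_{x^0}(2\sg)$ by $1/\Gamma(1+2\nu)$, and raising $N_2$ by one multiplies it by
$(-1)^{N_1}/\Gamma(1-2\nu)$. Since $\sin2\pi\nu=(-1)^N\sin2\pi\sg$, formula \eqref{eq:C} shows that
the right side of \eqref{eq:vac} is multiplied by the squares of the same factors. This proves
\eqref{eq:vac}.

For the estimate, consider $P(u)=g_{x^0}(u)/g_x(u)$. This is a rational function with zeros and
poles only at integers, and $P(u)\sim\pm u^{d(x)}$ at infinity. At an integer $k\ge0$, the order
of vanishing of $g_x$ is the number of $m_j$ in the set
\[
\{0,\dots,k-1\}\cup\{k+l_1,\dots,k+l_{N_1}\}.
\]
This number is at most $\min(N_2,N_1+k)$, with equality for $x=x^0$. So $P$ has no pole at $k$.
The case $k<0$ follows by exchanging $l$ with $m$ and $u$ with $-u$. Thus $\pm P$ is a monic
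polynomial of degree $d(x)$ with integer roots, and $|P(2\sg)|\ge\delta^{d(x)}$. The left side of
\eqref{eq:est} is therefore at most $\delta^{-2d}\sum_{a+b=d}1/(a!\,b!)=(2/\delta^2)^d/d!$.
\end{proof}

\subsection{Limit of Hankel determinants. Toda-like equations}

\begin{prop}\label{prop:lim}
The series $\tau$ and $\tau_1$ converge absolutely, and $T_{2M}\to\tau$, $T_{2M+1}\to\tau_1$ as
$M\to\infty$. In both statements the convergence is locally uniform in $z$ and
$\sg\in\CC\setminus\frac12\Z$.
\end{prop}

\begin{proof}
The series \eqref{eq:f} is $f=\sum_y\omega(y)z^y$, where $y$ runs over
$(\sg+\Z_{\ge0})\cup(-\sg+\Z_{\ge0})$ and $\omega(y)=\mp s^{\pm1/2}\kappa^{-1}\rho(y)^2$ for
$y\in\pm\sg+\Z_{\ge0}$. So the entries of $H_N$ are the absolutely convergent moments
$\sum_yy^{i+j}\omega(y)z^y$. The Cauchy--Binet formula writes $H_N$ as a sum over $N$-element sets
of points $y$, that is, over configurations:
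\[
H_N=\kappa^{-N}\sum_{N_1+N_2=N}(-1)^{N_1}s^{(N_1-N_2)/2}\sum_xA(x)^2z^{x_1+\dots+x_N}.
\]
Put $n=(N_1-N_2)/2$, so that $\nu=\sg+n$. Then
\[
\sum_ix_i=2n\sg+\binom{N_1}2+\binom{N_2}2+d(x)=(\sg+n)^2-\sg^2+\frac{N(N-2)}4+d(x).
\]
Together with \eqref{eq:vac} this gives the exact formula
\begin{equation}\label{eq:Texp}
T_N=\sum_{\substack{n\in\Z+N/2\\ |n|\le N/2}}C(\sg+n)\,s^nz^{(\sg+n)^2}
\sum_{d\ge0}z^d\sum_{d(x)=d}\frac{A(x)^2}{A(x^0)^2}.
\end{equation}

By Proposition \ref{prop:Whit}, the innermost sum equals $B_d(\sg+n)$ as soon as
$N\ge2d+2|n|$. So each term of \eqref{eq:Texp} eventually coincides with the corresponding term of
$\tau$ or $\tau_1$, according to the parity of $N$. By \eqref{eq:est}, all these series are
majorized termwise by
\begin{equation}\label{eq:maj}
\sum_{n\in\frac12\Z}\bigl|C(\sg+n)\,s^nz^{(\sg+n)^2}\bigr|\sum_{d\ge0}\frac{(2|z|/\delta^2)^d}{d!}.
\end{equation}
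From \eqref{eq:C} we have $C(\nu+\frac12)C(\nu-\frac12)/C(\nu)^2=-1/(4\nu^2)$. Thus the second
differences of $\log|C(\sg+n)|$ tend to $-\infty$ as $|n|\to\infty$, and so does
$n^{-2}\log|C(\sg+n)|$, locally uniformly in $\sg$. Hence \eqref{eq:maj} converges locally
uniformly, and dominated convergence applies.
\end{proof}

\begin{prop}\label{prop:bil}
The functions $\tau$ and $\tau_1$ satisfy \eqref{eq:Toda}.
\end{prop}

\begin{proof}
We use the classical Toda equation for Hankel determinants,
\[
H_NH_N''-(H_N')^2=H_{N+1}H_{N-1}.
\]
It is the Desnanot--Jacobi identity for the last two rows and columns of $H_{N+1}$. Indeed, $H_N'$
is obtained from $H_N$ by differentiating only the last row, or only the last column, and $H_N''$
by differentiating both. The second differences of $\binom N2$ and $N(N-2)/4$ are $1$ and
$\frac12$. So in the normalization \eqref{eq:T} the identity reads
\[
T_NT_N''-(T_N')^2=-z^{1/2}\,T_{N+1}T_{N-1}.
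\]
Let $N\to\infty$ along even and along odd values. The derivatives converge because the convergence
in Proposition \ref{prop:lim} is locally uniform.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Suppose that $n\in\frac12\Z$ and $|\RE(\sg+n)|<\frac12$. Then $\RE(\sg+n+k)^2>\RE(\sg+n)^2$ for
every integer $k\ne0$. By the majorant \eqref{eq:maj}, the one of the series $\tau,\tau_1$ that
contains the index $n$ equals
\begin{equation}\label{eq:lead}
C(\sg+n)\,s^nz^{(\sg+n)^2}(1+o(1))
\end{equation}
as $z\to0$ with bounded argument. By Cauchy's estimates in the variable $\log z$, the derivative
of the error term is also $o(1)$.

Such an $n$ exists for every $\sg$, so one of $\tau,\tau_1$ is not identically zero. By
\eqref{eq:Toda} neither is the other. Together with Propositions \ref{prop:lim} and
\ref{prop:bil}, this proves (i).

By Proposition \ref{prop:Toda}, $w$ solves \eqref{eq:P} and $\zeta-\tau'/\tau$ is constant. Assume
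first that $0<\RE\sg<\frac12$. Then \eqref{eq:lead} applies to $\tau$ with $n=0$ and to $\tau_1$
with $n=-\frac12$. By \eqref{eq:C},
\[
w\sim s\,\frac{C(\sg)^2}{C(\sg-\frac12)^2}\,z^{2\sg}
=s\,\frac{\Gamma(1-2\sg)^2}{\Gamma(2\sg)^2}\,z^{2\sg}.
\]
With Proposition \ref{prop:uniq} this proves (iii).

In the same limit $w$ and $z/w$ tend to $0$, and $w'/w\to2\sg$. So both $\zeta$ and $\tau'/\tau$
tend to $\sg^2$, and therefore $\zeta=\tau'/\tau$ for $\sg$ in the strip. After multiplication by
$\tau^2\tau_1^2$, this equality is a polynomial relation between
$z^{1/2},\tau,\tau_1,\tau',\tau_1'$. These functions are holomorphic in $\sg$ on the connected set
$\CC\setminus\frac12\Z$, so the relation holds on all of it. Now Proposition \ref{prop:Toda} gives
(ii). \qed

\begin{Remark}
The theorem also gives the $\tau$ functions of the algebraic solutions $w=\pm z^{1/2}$, which are
studied in \cite[Sec.~3.3]{BS16}. These solutions satisfy \eqref{eq:as} with $\sg=\frac14$ and
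$s=\pm1$, and their Hamiltonians are $\frac1{16}\mp2z^{1/2}$. Hence (ii), (iii) and
\eqref{eq:lead} give
\[
\tau(\tfrac14,\pm1|z)=C(\tfrac14)\,z^{1/16}e^{\mp4\sqrt z}.
\]
\end{Remark}

\end{document}
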